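\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\smd}{\underline{\mathsf{mod}}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\kD}{\mathrm{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
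\newcommand{\lt}[1]{\langle #1_{\bullet}\rangle}
\newcommand{\dgB}{\mathscr{B}}
\newcommand{\dgN}{\mathscr{N}}

\begin{document}
\title[Singularity categories of derived categories]{Singularity categories of derived categories beyond hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite dimensional algebra $A$, we show that the singularity category of $\Db(\md A)$ is the bounded derived category of an explicit dg category concentrated in degrees $-1$ and $0$. For hereditary $A$ this is Kimura's theorem. We prove that the singularity category of $\Db(\mc A)$ is the bounded derived category of an abelian category if $\mc A$ is the category of coherent sheaves on a reduced noetherian scheme, of finitely generated modules over a nonsingular noetherian ring, or of finitely generated modules over a finite dimensional algebra $A$ with $\kD A\otimes_A\kD A=0$. The vanishing of the third tensor power of $\kD A$ does not suffice. For the derived discrete algebra $\Lambda(r,n,m)$, such an abelian category exists if and only if $r\le 2m$.
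\end{abstract}
\maketitle

\section{Introduction}
For an abelian category $\mc A$, the finitely presented functors on $\Db(\mc A)$ form a Frobenius abelian category. Its stable category
\[\Sg(\mc A):=\smd\Db(\mc A)\]
is the singularity category of $\Db(\mc A)$. We write $\Sg(A):=\Sg(\md A)$ for a right noetherian ring $A$. If $A$ is a finite dimensional hereditary algebra over an algebraically closed field, there is a triangle equivalence
\begin{equation}\label{eq-kimura}
\Sg(A)\simeq\Db(\md(\smd A)).
\end{equation}
This is due to Iyama and Oppermann \cite{IO} in the representation finite case and to Kimura \cite{Ki} in the representation infinite case. Hanihara \cite{Han} proved that, for an arbitrary finite dimensional algebra, the right-hand side of \eqref{eq-kimura} is the singularity category of the additive closure in $\Db(\md A)$ of the shifts of modules. This subcategory is the whole derived category only when $A$ is hereditary, so his theorem leaves $\Sg(A)$ undetermined for all other algebras.

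The purpose of this paper is to describe $\Sg(A)$ without the hereditary assumption. Let $\mc A$ have enough projectives, and let $\mc X\subset\Db(\mc A)$ consist of the complexes with cohomology in non-positive degrees. Consider two ideals of $\mc X$. The ideal $I$ consists of the morphisms which factor through an object of $\Sigma\mc X$, and $J$ consists of those which factor through a projective object of $\mc A$. Since $IJ=JI=0$, there is a dg category $\dgB$ with the same objects as $\mc X$ and with morphism complexes
\begin{equation}\label{eq-B}
\dgB(X,Y):=\bigl(\,I(X,Y)\longrightarrow\mc X(X,Y)/J(X,Y)\,\bigr)
\end{equation}
in degrees $-1$ and $0$. The differential is the natural map, and the composition is induced by that of $\mc X$.

\begin{theorem}[Theorem \ref{thm-dg}, Proposition \ref{prop-hered}]\label{intro-dg}
Let $\mc A$ be an abelian category with enough projectives, for instance $\md A$ for any finite dimensional algebra $A$. There is a triangle equivalence
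\[\Sg(\mc A)\simeq\Db(\dgB).\]
Moreover, $H^{-1}\dgB=0$ if and only if $\mc A$ is hereditary. In that case $\dgB$ is quasi-equivalent to the stable category $\underline{\mc A}$.
\end{theorem}

Thus \eqref{eq-kimura} is the case $H^{-1}\dgB=0$ of a formula valid for all algebras. It is natural to ask whether the dg category can be avoided. We say that $\Sg(\mc A)$ \emph{is a derived category} if it is triangle equivalent to $\Db(\mc C)$ for some abelian category $\mc C$. After changing the t-structure, this turns out to hold far outside the hereditary case.

\begin{theorem}[Theorem \ref{thm-examples}]\label{intro-abelian}
The category $\Sg(\mc A)$ is a derived category in each of the following cases.
\begin{itemize}
\item[(a)] $\mc A=\md A$ for a finite dimensional algebra $A$ such that
\[\Hom_A(\kD A/\soc\kD A,\,P)=0,\]
where $P$ is the projective cover of $\soc A_A$.
\item[(b)] $\mc A=\md R$ for a right noetherian, right nonsingular ring $R$.
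\item[(c)] $\mc A=\coh\mathbb X$ for a reduced noetherian scheme $\mathbb X$.
\end{itemize}
\end{theorem}

Case (a) contains the hereditary algebras, the algebras with $\kD A\otimes_A\kD A=0$, and the triangular $2\times2$ matrix algebra over any finite dimensional algebra (Corollary \ref{cor-algebras}). Case (b) contains all semiprime right noetherian rings. No regularity or finiteness of global dimension is assumed. All three cases follow from one criterion in terms of two torsion pairs (Theorem \ref{thm-criterion}), and the abelian category is the heart of an explicit t-structure.

The last theorem shows that some hypothesis is necessary, and gives the exact answer for derived discrete algebras.

\begin{theorem}[Proposition \ref{prop-serre}, Example \ref{ex-cube}, Theorem \ref{thm-discrete}]\label{intro-sharp}
Let $A$ be a connected finite dimensional algebra which is not simple.
\begin{itemize}
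\item[(a)] If $A$ is self-injective, then $\Sg(A)$ is not a derived category.
\item[(b)] There is such an algebra of finite global dimension with $(\kD A)^{\otimes_A3}=0$ for which $\Sg(A)$ is not a derived category.
\item[(c)] Let $A$ be the derived discrete algebra $\Lambda(r,n,m)$ over an algebraically closed field. Then $\Sg(A)$ is a derived category if and only if $r\le2m$.
\end{itemize}
\end{theorem}

We do not obtain a necessary and sufficient condition for $\Sg(A)$ to be a derived category which covers all algebras.

The strategy of constructing a t-structure on a singularity category and studying its realization functor is taken from \cite{Han}. The functors $N_X$ in Section \ref{sec-proofs} extend to complexes the kind of tilting objects used in \cite{IO,Ki,Han}. The relation between Serre duality and realization functors behind Lemma \ref{lem-serre} was studied by Stanley and van Roosmalen \cite{SR}.

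\begin{notation}
Categories are skeletally small, apart from categories of arbitrary modules and their derived categories. Subcategories are full and closed under isomorphisms. Modules are right modules. Finite dimensional algebras are taken over a field $k$, and $\kD=\Hom_k(-,k)$. The suspension of $\Db(\mc A)$ is written $\Sigma$, and that of $\Sg(\mc A)$ is written $[1]$. In a triangulated category, $\mc U*\mc V$ is the class of objects $E$ admitting a triangle $U\to E\to V\to U[1]$ with $U\in\mc U$ and $V\in\mc V$, and $\mc U^\perp$ is the class of objects receiving no non-zero morphism from $\mc U$.
\end{notation}

\section{Preliminaries}
\subsection{Functors on triangulated categories}
Let $\mc T$ be a triangulated category with suspension $\Sigma$. We write $\wh X=\mc T(-,X)$ and $\wh f=\mc T(-,f)$. By Freyd \cite{Fr}, the category $\md\mc T$ of functors of the form $\Cok\wh f$ is a Frobenius abelian category, whose projective-injective objects are the direct summands of the functors $\wh X$. We write $\sHom$ for morphisms in the triangulated category $\smd\mc T$.

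A \emph{long triangle} is a complex
\[X_\bullet=\bigl(\cdots\to X_{i+1}\xrightarrow{d_{i+1}}X_i\xrightarrow{d_i}X_{i-1}\to\cdots\bigr)\]
obtained by rotating a triangle $X_2\to X_1\to X_0\to\Sigma X_2$ in both directions. Thus $X_{i-3}=\Sigma X_i$. For any given $i$, every morphism of $\mc T$ occurs as $d_i$ in a long triangle. Put $\lt X:=\Cok\wh{d_1}$. Every object of $\md\mc T$ has this form, and $\wh{X_\bullet}$ is a complete projective resolution of $\lt X$. Hence, for $i\in\mathbb Z$ and $G\in\md\mc T$,
\begin{gather}
\lt X[-i]\simeq\Cok\wh{d_{i+1}}\simeq\Img\wh{d_i}\quad\text{in }\smd\mc T,\label{eq-shift}\\
\sHom(\lt X,G[i])\simeq H^i(G(X_\bullet)),\label{eq-tate}
\end{gather}
where $G(X_i)$ is placed in degree $i$. In particular, $[3]$ acts on objects as the autoequivalence induced by $\Sigma$.

\subsection{Recognizing derived categories}
An \emph{aisle} in a triangulated category $\mc S$ is a subcategory $\mc U$ with $\mc U[1]\subset\mc U$ and $\mc S=\mc U*\mc U^\perp$. It is the non-positive part of a t-structure, so it is closed under extensions, and its heart is $\mc U\cap\mc U[1]^\perp$. We call $\mc U$ \emph{bounded} if this t-structure is bounded. The next two lemmas are of a standard kind.

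\begin{lemma}\label{lem-real}
Let $\mc U$ be a bounded aisle with heart $\mc H$ in the stable category $\mc S$ of a Frobenius category. If $\mc U=\mc H*\mc U[1]$, then there is a triangle equivalence $\Db(\mc H)\simeq\mc S$.
\end{lemma}
\begin{proof}
The inclusion of $\mc H$ extends to a triangle functor $\Db(\mc H)\to\mc S$ by \cite[3.2]{KV}. This functor is an equivalence if every morphism $\xi:H\to H'[n]$ with $H,H'\in\mc H$ and $n\ge2$ is a composite of shifts of morphisms from $\mc H$ to $\mc H[1]$; see \cite[Lemma 2.1, Corollary 2.8]{CHZ} and \cite[3.1.16]{BBD}.

Complete $\xi$ to a triangle $G\to H\to H'[n]\to G[1]$. Then $G\in\mc U$, so there is a morphism $E\to G$ with $E\in\mc H$ and with cone in $\mc U[1]$. The cone of the composite $E\to H$ lies in $\mc U[1]*\mc H[n]\subset\mc U[1]$. Hence $E\to H$ is an epimorphism in $\mc H$, say with kernel $E'$. As it annihilates $\xi$, the morphism $\xi$ factors as $H\to E'[1]\to H'[n]$. We conclude by induction on $n$.
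\end{proof}

Let $\dgN$ be a dg category with cohomology in non-positive degrees. Its derived category $\mathsf D(\dgN)$ has a standard t-structure, whose heart is the category of $H^0\dgN$-modules. We denote by $\Db(\dgN)$ the subcategory of dg modules $M$ such that the $H^0\dgN$-modules $H^iM$ are finitely presented and vanish for almost all $i$. If $\dgN$ is an ordinary additive category with weak kernels, this is $\Db(\md\dgN)$.

\begin{lemma}\label{lem-dg}
Let $\mathscr C$ be a pretriangulated dg category and $\mc U$ a bounded aisle in $\mc S=H^0\mathscr C$. Let $\mc N\subset\mc U$ be an additive subcategory such that
\[\mc S(\mc N,\mc U[1])=0\quad\text{and}\quad\mc U=\mc N*\mc U[1],\]
and let $\dgN\subset\mathscr C$ be the corresponding full dg subcategory. Then $R(F):=\mathscr C(-,F)|_{\dgN}$ defines a triangle equivalence $\mc S\simeq\Db(\dgN)$.
\end{lemma}
\begin{proof}
We have $H^iR(F)=\mc S(-,F[i])|_{\mc N}$. So $\dgN$ has cohomology in non-positive degrees, and $R:\mc S\to\mathsf D(\dgN)$ is t-exact. By Yoneda's lemma and d\'evissage, $R$ is bijective on $\mc S(E,G)$ for all $G\in\mc S$ and all $E$ in the triangulated subcategory generated by $\mc N$. For any $F\in\mc S$ and any $n$, the hypothesis gives a triangle $E\to F\to F'\to E[1]$ with $E$ in this subcategory and $F'\in\mc U[n]$. If $n$ is large, there are no non-zero morphisms from $F'$ or $F'[-1]$ to $G$, and the same holds after applying $R$. Thus $R$ is fully faithful.

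For $F\in\mc U$, take triangles $F_1\to N_0\to F\to F_1[1]$ and $F_2\to N_1\to F_1\to F_2[1]$ with $N_i\in\mc N$ and $F_i\in\mc U$. They give a finite presentation of $H^0R(F)$. By t-exactness and boundedness, $R$ takes values in $\Db(\dgN)$. Conversely, the $\mc N$-module presented by a morphism $f$ of $\mc N$ is the image under $R$ of the zeroth cohomology object of the cone of $f$. The essential image of $R$ is closed under shifts and extensions, so it equals $\Db(\dgN)$.
\end{proof}

\section{t-structures on singularity categories}\label{sec-t}
Let $\mc A$ be an abelian category and $\mc T=\Db(\mc A)$. In this section we fix torsion pairs $(\mc G_0,\mc F_0)$ and $(\mc G_1,\mc F_1)$ in $\mc A$ such that
\begin{center}
$\mc G_0\subset\mc G_1$, and $\mc G_0$ is closed under subobjects.
\end{center}

\subsection{Construction}
Let $\mc X_2\subset\mc T$ consist of the complexes with cohomology in non-positive degrees, and put
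\[\mc X_j:=\{X\in\mc X_2\mid H^0X\in\mc G_j\}\qquad(j=0,1).\]
Define $\mc X_i$ for all $i\in\mathbb Z$ by $\mc X_{i-3}=\Sigma\mc X_i$. These are bounded aisles \cite[I.2]{HRS}, and $\mc X_i\subset\mc X_{i+1}$. Let $t_iX\to X$ be the truncation of $X$ with respect to $\mc X_i$; every morphism from $\mc X_i$ to $X$ factors through it.

Let $\mc U\subset\Sg(\mc A)$ consist of the objects isomorphic to $\lt X$ for a long triangle with $X_i\in\mc X_i$ for all $i$. It is enough to require this for three consecutive values of $i$. Put $\mc V:=\mc U^\perp$.

\begin{proposition}\label{prop-aisle}
The subcategory $\mc U$ is a bounded aisle in $\Sg(\mc A)$.
\end{proposition}
\begin{proof}
By \eqref{eq-shift} and $\mc X_{i-1}\subset\mc X_i$, we have $\mc U[1]\subset\mc U$. Also by \eqref{eq-shift}, every object of $\mc U[-i]$ is represented by a quotient of $\wh W$ for some $W\in\mc X_i$. Therefore
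\begin{equation}\label{eq-vanish}
Q[i]\in\mc V\quad\text{whenever $Q\in\md\mc T$ vanishes on $\mc X_i$.}
\end{equation}

Given a long triangle $X_\bullet$ and an integer $i$, let $X'_\bullet$ be a long triangle in which $d'_i$ is the composite $t_iX_i\to X_i\to X_{i-1}$. Then $\Img\wh{d'_i}$ is a subfunctor of $\Img\wh{d_i}$, and the quotient vanishes on $\mc X_i$. By \eqref{eq-shift} and \eqref{eq-vanish},
\[\lt X\in\lt{X'}*\mc V.\]
This operation moves the $i$-th term into $\mc X_i$ and leaves the $(i-1)$-st term unchanged.

Start with any long triangle and apply the operation for $i=0$ and then for $i=1$. The result $X_\bullet$ satisfies $X_0\in\mc X_0$ and $X_1\in\mc X_1$. Apply it once more, for $i=2$. The new term $X'_0$ is the cone of $t_2X_2\to X_1$. So $X'_0\in\mc X_2$, and
\[H^0X'_0=\Cok(H^0X_2\to H^0X_1)\subset H^0X_0.\]
Since $\mc G_0$ is closed under subobjects, $X'_0\in\mc X_0$. Hence $\lt{X'}\in\mc U$. As $\mc V$ is closed under extensions, this proves $\Sg(\mc A)=\mc U*\mc V$.

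Finally, let $F=\lt X$ be arbitrary. For $n\gg0$ we have $F[3n]\simeq\langle\Sigma^nX_\bullet\rangle\in\mc U$. For $i\ll0$ the quotient $F$ of $\wh{X_0}$ vanishes on $\mc X_i$, so that $F[i]\in\mc V$. Thus $\mc U$ is bounded.
\end{proof}

\subsection{A criterion for derived equivalence}
We denote by $\mc H=\mc U\cap\mc V[1]$ the heart of $\mc U$.

\begin{theorem}\label{thm-criterion}
Assume the following conditions.
\begin{itemize}
\item[(T0)] Every object of $\mc A$ is a quotient of an object of $\mc F_0$.
\item[(T1)] Every $M\in\mc A$ admits a morphism $L\to M$ with $L\in\mc F_1$ and with cokernel in $\mc G_0$.
\item[(T2)] For every $M\in\mc A$ and every subobject $Z\subset M$, there is a morphism $M\to M'$ whose restriction to $Z$ is a monomorphism with cokernel in $\mc G_1$.
\end{itemize}
Then there is a triangle equivalence $\Sg(\mc A)\simeq\Db(\mc H)$.
\end{theorem}

The proof uses two lemmas. Call a morphism $a:X\to X'$ of $\mc T$ \emph{$i$-monic} if the composite
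\[\mc T(W,t_iX)\to\mc T(W,X)\to\mc T(W,X')\]
is injective for all $W\in\mc X_{i+1}$.

\begin{lemma}\label{lem-step}
Let $X_\bullet$ be a long triangle and $a:X_i\to X'_i$ an $i$-monic morphism. Let $X'_\bullet$ be a long triangle with $d'_{i+1}=ad_{i+1}$. Then there is a morphism $\lt X\to\lt{X'}$ in $\Sg(\mc A)$ whose cone lies in $\mc V[1]$.
\end{lemma}
\begin{proof}
Put $b=\binom{a}{d_i}:X_i\to X'_i\oplus X_{i-1}$. Since $bd_{i+1}=\binom{d'_{i+1}}{0}$ and $\Cok\wh{d_{i+1}}$ embeds in $\wh{X_{i-1}}$, there is an exact sequence
\[0\to\Cok\wh{d_{i+1}}\to\Cok\wh{d'_{i+1}}\oplus\wh{X_{i-1}}\to\Cok\wh b\to0.\]
By \eqref{eq-shift}, it gives a morphism $\lt X\to\lt{X'}$ with cone $(\Cok\wh b)[i]$.

Let $U_\bullet$ be a long triangle with differentials $u_j$ and with $U_j\in\mc X_j$ for all $j$. As $\lt U[1-i]\simeq\Cok\wh{u_i}$, it remains to prove that every morphism $\varphi:\Cok\wh{u_i}\to\Cok\wh b$ factors through a projective. Lift $\varphi$ to morphisms
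\[g:U_i\to X_i,\qquad h:U_{i-1}\to X'_i\oplus X_{i-1}\]
with $bg=hu_i$. Then $agu_{i+1}=0$. Since $g$ factors through $t_iX_i$ and $a$ is $i$-monic, we get $gu_{i+1}=0$. Hence $g=su_i$ for some $s:U_{i-1}\to X_i$. Now $(h-bs)u_i=0$, so $h-bs$ induces a lift of $\varphi$ to the projective object $\wh{X'_i}\oplus\wh{X_{i-1}}$.
\end{proof}

\begin{lemma}\label{lem-monic}
Assume {\rm(T0)}, {\rm(T1)} and {\rm(T2)}. For every $i$ and every $X\in\mc X_{i+1}$, there is an $i$-monic morphism $a:X\to X'$ with $X'\in\mc X_i$. For $i=0$, it can be chosen with cone in $\mc X_{-1}$.
\end{lemma}
\begin{proof}
After shifting, we may assume $i\in\{-1,0,1\}$. Represent $X$ by a bounded complex $(\cdots\to X^{-1}\to X^0\to0)$.

Let $i=-1$ or $i=0$. By (T0), respectively (T1), there is a morphism $L\to X^0$ with $L\in\mc F_{i+1}$ whose cokernel is zero, respectively lies in $\mc G_0$. Form a triangle
\[L\to X\xrightarrow{a}X'\to\Sigma L.\]
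The object $H^0X'$ is a quotient of that cokernel, so $X'\in\mc X_i$. Also $\Sigma L\in\mc X_{-1}$. Let $W\in\mc X_{i+1}$. Then $\mc T(W,L)=\Hom_{\mc A}(H^0W,L)=0$, so $\mc T(W,a)$ is injective. The cone of $t_iX\to X$ lies in $\mc A$ and $\mc T(W,\Sigma^{-1}\mc A)=0$, so $\mc T(W,t_iX)\to\mc T(W,X)$ is injective as well.

Let $i=1$. Let $Z\subset X^0$ be the inverse image of the $\mc G_1$-torsion part of $H^0X$. Then $t_1X$ is the subcomplex of $X$ obtained by replacing $X^0$ with $Z$. Apply (T2) to get $X^0\to M'$, and let $a$ be the induced chain map from $X$ to $X':=(\cdots\to X^{-1}\to M'\to0)$. The cone of $t_1X\to X'$ is $M'/Z\in\mc G_1$. Therefore $X'\in\mc X_1$, and $a$ is $1$-monic because $\mc T(\mc X_2,\Sigma^{-1}\mc A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Let $G\in\mc U$. Then $G[-1]\simeq\lt X$ for a long triangle satisfying
\begin{equation}\label{eq-weak}
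X_j\in\mc X_{j+1}\quad\text{for all }j.
\end{equation}
Given such a long triangle and an integer $i$, choose $a:X_i\to X'_i$ by Lemma \ref{lem-monic} and form $X'_\bullet$ as in Lemma \ref{lem-step}. Then
\[X'_{i+1}=X_{i+1},\qquad X'_i\in\mc X_i,\qquad X'_{i-1}\in X'_i*\Sigma X_{i+1}\subset\mc X_i*\mc X_{i-1}\subset\mc X_i.\]
In particular, \eqref{eq-weak} still holds for $X'_\bullet$.

Perform this operation for $i=2$ and then for $i=1$. The result, again denoted by $X_\bullet$, satisfies $X_2\in\mc X_2$ and $X_1\in\mc X_1$. Now perform it for $i=0$, choosing $a$ with cone in $\mc X_{-1}$. Then $X'_1\in\mc X_1$ and $X'_0\in\mc X_0$. The octahedral axiom for $ad_1$ gives
\[X'_{-1}\in X_{-1}*\mc X_{-1}\subset\mc X_{-1},\]
because $X_{-1}=\Sigma X_2\in\mc X_{-1}$. Thus $K:=\lt{X'}$ belongs to $\mc U$.

Composing the three morphisms given by Lemma \ref{lem-step}, we obtain a triangle
\[G[-1]\to K\to H\to G\]
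with $H\in\mc V[1]$. Since $K,G\in\mc U$, also $H\in\mc U$, so $H\in\mc H$. This proves $\mc U=\mc H*\mc U[1]$, and Lemma \ref{lem-real} applies.
\end{proof}

\section{Proofs of Theorems \ref{intro-dg} and \ref{intro-abelian}}\label{sec-proofs}
\subsection{The two-term dg category}
Let $\mc A$ have enough projectives, and let $\mc P$ be the subcategory of projective objects. We apply Proposition \ref{prop-aisle} with $\mc G_0=\mc G_1=\mc A$, so that $\mc X_0=\mc X_1=\mc X_2=\mc X$. Then $\mc U$ consists of the objects $\Cok\wh f$, where $f$ is a morphism of $\mc X$ such that $H^0f$ is an epimorphism.

We have $\mc T(P,X)=\Hom_{\mc A}(P,H^0X)$ for $P\in\mc P$, and
\begin{equation}\label{eq-orth}
\mc T(\mc P,\Sigma\mc X)=0=\mc T(\Sigma\mc X,\mc P).
\end{equation}
This gives the equalities $IJ=JI=0$ used in the definition \eqref{eq-B} of $\dgB$.

For $X\in\mc X$, choose $p:P\to X$ with $P\in\mc P$ such that $H^0p$ is an epimorphism, and put
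\[N_X:=\Cok\wh p\in\mc U.\]
Every morphism from $\mc P$ to $X$ factors through $p$. So $N_X$ is the quotient of $\wh X$ by the morphisms factoring through $\mc P$, and it does not depend on $p$. Let $\mc N\subset\Sg(\mc A)$ be the additive subcategory formed by the objects $N_X$.

\begin{lemma}\label{lem-N}
We have $\sHom(\mc N,\mc U[1])=0$ and $\mc U=\mc N*\mc U[1]$.
\end{lemma}
\begin{proof}
Let $F=\lt Y$ with $Y_0,Y_1,Y_2\in\mc X$. As $F$ embeds in $\wh{\Sigma Y_2}$, it vanishes on $\mc P$ by \eqref{eq-orth}. By \eqref{eq-tate}, the group $\sHom(N_X,F[1])$ is a subquotient of $F(P)=0$.

Choose $q:Q\to Y_1$ with $Q\in\mc P$ such that $H^0q$ is an epimorphism. Then $H^0(d_1q)$ is an epimorphism, so $N_{Y_0}=\Cok\wh{d_1q}$. The kernel of the epimorphism $N_{Y_0}\to F$ is
\[K=\Img\wh{d_1}/\Img\wh{d_1q}\simeq\Cok(\wh Q\oplus\wh{Y_2}\to\wh{Y_1}),\]
which lies in $\mc U$. The triangle $K\to N_{Y_0}\to F\to K[1]$ shows that $F\in\mc N*\mc U[1]$.
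\end{proof}

\begin{theorem}\label{thm-dg}
There is a triangle equivalence $\Sg(\mc A)\simeq\Db(\dgB)$.
\end{theorem}
\begin{proof}
The category $\Sg(\mc A)$ is $H^0$ of the dg category of acyclic complexes of projective objects of $\md\mc T$. For each $X\in\mc X$, fix a long triangle $X_\bullet$ with $d_1$ equal to the chosen morphism $p:P\to X$. Thus $X_0=X$, $X_1\in\mc P$, and $X_i\in\Sigma\mc X$ for $i<0$.

Let $\dgN$ be the dg category with the objects of $\mc X$ in which $\dgN(X,Y)$ is the Hom complex from $X_\bullet$ to $Y_\bullet$. An element of degree $n$ is a family $f=(f_i:X_i\to Y_{i-n})_i$, and $\partial f=df-(-1)^nfd$. By Lemmas \ref{lem-dg} and \ref{lem-N}, we have $\Sg(\mc A)\simeq\Db(\dgN)$, and the inclusion of the truncation $\dgN^{\le0}\to\dgN$ is a quasi-equivalence. It suffices to construct a quasi-equivalence $\theta:\dgN^{\le0}\to\dgB$.

Let $\theta$ be the identity on objects. For a cocycle $f$ of degree $0$ and an element $h$ of degree $-1$, put
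\[\theta(f):=f_0+J(X,Y),\qquad\theta(h):=h_{-1}d_0\in I(X,Y),\]
and let $\theta$ be zero in lower degrees. We have
\[(\partial h)_0=d_1h_0+h_{-1}d_0\equiv h_{-1}d_0\pmod J,\]
since $Y_1\in\mc P$. If $g$ has degree $-2$, then $g_{-1}:X_{-1}\to Y_1$ is zero by \eqref{eq-orth}, and hence
\[\theta(\partial g)=(d_1g_{-1}-g_{-2}d_{-1})d_0=0.\]
So $\theta$ commutes with the differentials. For composable $f$ and $h$ of the above kinds, we have $\theta(fh)=f_0h_{-1}d_0$ and $\theta(hf)=h_{-1}f_{-1}d_0=h_{-1}d_0f_0$. Therefore $\theta$ is a dg functor.

The augmentation $\wh{Y_\bullet}\to N_Y$ induces a quasi-isomorphism $\dgN(X,Y)\to N_Y(X_\bullet)$, since both complexes compute $\sHom(N_X,N_Y[*])$. We have $N_Y(X_1)=0$, and $N_Y(X_i)=\mc T(X_i,Y)$ for $i<0$ by \eqref{eq-orth}. Thus, up to the signs of the differentials, the truncation of $N_Y(X_\bullet)$ is
\begin{equation}\label{eq-trunc}
\cdots\to\mc T(X_{-2},Y)\to\mc T(X_{-1},Y)\to\mc X(X,Y)/J(X,Y).
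\end{equation}
By \eqref{eq-orth}, every morphism from $X$ to $\Sigma\mc X$ factors through $d_0:X\to X_{-1}$. Hence the sequence
\[\cdots\to\mc T(X_{-2},Y)\to\mc T(X_{-1},Y)\to I(X,Y)\to0\]
is exact, and \eqref{eq-trunc} maps quasi-isomorphically onto $\dgB(X,Y)$. The composite of the two quasi-isomorphisms is $\theta$.
\end{proof}

\begin{proposition}\label{prop-hered}
If $\mc A$ is hereditary, then $\dgB$ is quasi-equivalent to $\underline{\mc A}$. Otherwise $H^{-1}\dgB\ne0$.
\end{proposition}
\begin{proof}
Clearly $H^0\dgB=\mc X/(I+J)$ and $H^{-1}\dgB=I\cap J$. The ideal $I$ vanishes on $\mc A$, so $\underline{\mc A}$ is a full dg subcategory of $\dgB$. If $\mc A$ is hereditary, then every $X\in\mc X$ is the direct sum of $H^0X$ and an object of $\Sigma\mc X$, and the latter is zero in $H^0\dgB$. So the inclusion is a quasi-equivalence.

If $\mc A$ is not hereditary, some $P_0\in\mc P$ has a non-projective subobject $M$. Take an epimorphism $P_1\to M$ with $P_1\in\mc P$, and let $Y$ be the cone of $P_1\to P_0$. The composite $f:M\to P_0\to Y$ lies in $J$. It lies in $I$, because its composite with $Y\to H^0Y$ is zero. If $f$ were zero, then $M\to P_0$ would lift to $P_1$, and $P_1\to M$ would split. Hence $0\ne f\in I\cap J$.
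\end{proof}

\subsection{Algebras, rings and schemes}
Recall that a ring is \emph{right nonsingular} if no non-zero element is annihilated by an essential right ideal.

\begin{theorem}\label{thm-examples}
In each case of Theorem \ref{intro-abelian}, there are torsion pairs satisfying the hypotheses of Theorem \ref{thm-criterion}. In particular, $\Sg(\mc A)$ is a derived category.
\end{theorem}
\begin{proof}
In all three cases $\mc A$ is noetherian, so every subcategory closed under quotients and extensions is a torsion class.

(a) Put
\[\mc G_0:=\{M\mid\Hom_A(P,M)=0\},\qquad\mc G_1:=\{M\mid\Hom_A(M,P)=0\}.\]
The class $\mc G_0$ consists of the modules with no composition factor in $\soc A$. It is closed under submodules, and $\Hom_A(\mc G_0,A)=0$. This gives $\mc G_0\subset\mc G_1$ and (T0). We have $P\in\mc F_1$, and the quotient of any module by the trace of $P$ lies in $\mc G_0$. This gives (T1). For (T2), extend an injective hull $Z\to E$ to a morphism $M\to E$. The module $E/Z$ is a quotient of $E/\soc E$, which lies in $\mc G_1$ by assumption.

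(b) Put $\mc G_0:=0$ and $\mc G_1:=\{M\mid\Hom_R(M,R)=0\}$. Condition (T0) is trivial, and (T1) holds since $R\in\mc F_1$. Given $Z\subset M$, take a submodule $L\subset M$ maximal with $L\cap Z=0$. Then $L\oplus Z$ is essential in $M$, so every element of $M/(L\oplus Z)$ is annihilated by an essential right ideal. As $R$ is right nonsingular, $M/(L\oplus Z)\in\mc G_1$. Thus $M\to M/L$ satisfies (T2).

(c) Put $\mc G_0:=0$, and let $\mc G_1$ consist of the coherent sheaves vanishing at the generic points $x_1,\dots,x_s$ of $\mathbb X$. Since $\mathbb X$ is reduced, all coherent ideal sheaves lie in $\mc F_1$. Let $M$ be coherent. By Deligne's formula \cite[Tag 01YB]{St}, every section of $M$ over an open set $U$ extends to a morphism $\mc I\to M$, for a coherent ideal sheaf $\mc I$ with $\mc I|_U=\mc O_U$. So $M$ is a quotient of a finite direct sum of ideal sheaves, and (T1) holds.

Let $Z\subset M$ be a coherent subsheaf. The local rings at the points $x_j$ are fields, so we can choose complements $C_j$ of $Z_{x_j}$ in $M_{x_j}$. Let $L$ be the kernel of
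\[M\to\bigoplus_j\iota_{j*}(M_{x_j}/C_j),\qquad\iota_j:\operatorname{Spec}\mc O_{\mathbb X,x_j}\to\mathbb X.\]
It is a coherent subsheaf with $L_{x_j}=C_j$. Hence $L\cap Z\in\mc G_1$, and the annihilator $\mc I$ of $L\cap Z$ is the unit ideal at every $x_j$. By the Artin--Rees lemma, $\mc I^nL\cap Z=0$ for large $n$. Then $M\to M/\mc I^nL$ satisfies (T2).
\end{proof}

\begin{corollary}\label{cor-algebras}
Let $A$ be a finite dimensional algebra and $P$ the projective cover of $\soc A_A$. Then $\Sg(A)$ is a derived category in each of the following cases.
\begin{itemize}
\item[(a)] $\kD A\otimes_A\kD A=0$.
\item[(b)] $\soc P$ is projective, as happens when $A$ is hereditary.
\item[(c)] $A$ is the triangular $2\times2$ matrix algebra over a finite dimensional algebra $B$.
\end{itemize}
\end{corollary}
\begin{proof}
We check the condition of Theorem \ref{intro-abelian}(a). In case (a), use $\kD(\kD A\otimes_A\kD A)\simeq\Hom_A(\kD A,A)$. In case (b), note that a simple projective module is never a composition factor of a module of the form $M/\soc M$. In case (c), regard $A$-modules as morphisms $M_1\to M_2$ of $B$-modules. This morphism is injective for projective $A$-modules, so $M_1=0$ for $\soc A$, and therefore also for $P$. It is surjective for injective $A$-modules. Hence $\Hom_A(\kD A,P)=0$.
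\end{proof}

\section{Proof of Theorem \ref{intro-sharp}}
\subsection{Two obstructions}
Let $A$ be a finite dimensional Iwanaga--Gorenstein algebra and $\mc T=\Db(\md A)$. The functor $\nu=-\otimes^{\mathbf L}_A\kD A$ is a triangle autoequivalence of $\mc T$ preserving perfect complexes, and there is a natural isomorphism $\kD\mc T(X,Y)\simeq\mc T(Y,\nu X)$ for perfect $X$ and arbitrary $Y$ \cite{Hap}. We also write $\nu$ for the induced autoequivalences of $\md\mc T$ and $\Sg(A)$, so that $\nu\lt X\simeq\langle\nu X_\bullet\rangle$.

Whenever we suppose that $\Sg(A)\simeq\Db(\mc C)$ for an abelian category $\mc C$, we identify the two categories and denote the standard t-structure by $(\mc D^{\le0},\mc D^{\ge0})$.

\begin{lemma}\label{lem-serre}
Suppose that $\Sg(A)\simeq\Db(\mc C)$. Let $F=\lt X$, where all $X_i$ are perfect. If $F\in\mc D^{\le n}$, then $\nu F\in\mc D^{\le n-1}$.
\end{lemma}
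\begin{proof}
For perfect $X$ and $G\in\md\mc T$, we have $\kD G(X)\simeq\Hom(G,\wh{\nu X})$, since both sides are left exact in $G$ and agree on representable functors. By \eqref{eq-tate}, $\kD\sHom(F,G)$ is therefore the zeroth homology of $\Hom(G,\wh{\nu X_\bullet})$. By \eqref{eq-shift}, this means that
\[\kD\sHom(F,G)\simeq\sHom(G,\Ker\wh{\nu d_0})\simeq\sHom(G,\nu F[-1]).\]
Suppose that the highest non-zero cohomology of $\nu F$ is in degree $m\ge n$. Represent $\nu F$ by a complex over $\mc C$ whose last term $C$ is in degree $m$. The inclusion $C[-m]\to\nu F$ is non-zero. So there is a non-zero morphism $F\to C[-m-1]$, contradicting $F\in\mc D^{\le n}$.
\end{proof}

\begin{proposition}\label{prop-serre}
Assume that $A$ is connected and not simple. If there is an indecomposable perfect complex $X$ with $\nu^aX\simeq\Sigma^bX$ for integers $a>0$ and $b<a/3$, then $\Sg(A)$ is not a derived category. In particular, this is the case if $A$ is self-injective.
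\end{proposition}
\begin{proof}
Choose a non-zero linear form on $\End(X)$ which vanishes on the radical, and let $w:X\to\nu X$ correspond to it. For a morphism $g$ ending in $X$, we have $wg=0$ if and only if $g$ is not a split epimorphism. Thus $S:=\Img\wh w$ is the simple top of $\wh X$. It is given by a long triangle with perfect terms. Both $\nu^aS$ and $S[3b]$ are represented by the simple top of $\wh{\Sigma^bX}$, so $\nu^aS\simeq S[3b]$.

Suppose that $\Sg(A)\simeq\Db(\mc C)$. If $S\in\mc D^{\le n}$, then $S[3b]\in\mc D^{\le n-a}$ by Lemma \ref{lem-serre}, and so $S\in\mc D^{\le n-1}$. Hence $S$ is zero in $\Sg(A)$, that is, $S$ is projective-injective. Then $\wh X\simeq S\simeq\wh{\nu X}$, and every non-zero morphism ending in $X$ is a split epimorphism. It follows that $X$ is a shift of an indecomposable projective module $Q$, that $Q$ is simple, and that $Q\simeq\nu Q$ is injective. This is impossible for a connected algebra which is not simple.

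If $A$ is self-injective, then $\nu$ permutes the indecomposable projective modules, so we can take $b=0$.
\end{proof}

The second obstruction concerns bimodule morphisms from $\kD A$ to $A$.

\begin{proposition}\label{prop-eta}
Assume that $A$ has finite global dimension and that $\Sg(A)$ is a derived category. For every bimodule morphism $\eta:\kD A\to A$ and every $M\in\md A$, the induced map $M\otimes_A\kD A\to M$ factors through a projective module.
\end{proposition}
\begin{proof}
The morphism $\eta$ induces natural transformations $\eta:\nu\to\mathrm{id}$ on $\mc T$, on $\md\mc T$ and on $\Sg(A)\simeq\Db(\mc C)$. We first show that the last one is zero, by induction on the length of a complex $F$ over $\mc C$.

Let $C$ be the first term of $F$, lying in degree $n$. There is a triangle $F'\to F\to C[-n]\to F'[1]$ with $F'$ shorter than $F$. Since $\eta_{F'}=0$, the morphism $\eta_F$ factors through $\nu C[-n]$. This object lies in $\mc D^{\le n-1}$ by Lemma \ref{lem-serre}, whereas $F\in\mc D^{\ge n}$. So $\eta_F=0$.

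Take an exact sequence $0\to M'\to Q\xrightarrow{p}M\to0$ with $Q$ projective, and put $F=\Cok\wh p$. Then $\nu F$ embeds in $\wh{\Sigma\nu M'}$. As $\eta_F$ factors through an injective object of $\md\mc T$, it extends to a morphism $\wh{\Sigma\nu M'}\to F$. But $F(\Sigma\nu M')$ is a quotient of $\mc T(\Sigma\nu M',M)=0$. Thus $\eta_F=0$ in $\md\mc T$, which means that $\eta_M:\nu M\to M$ factors through $p$. Now apply $H^0$.
\end{proof}

\begin{example}\label{ex-cube}
We show that Corollary \ref{cor-algebras}(a) fails for the third tensor power, even in finite global dimension. Let $C$ be the Kronecker algebra, $W=\Ext^1_C(\kD C,C)$ and $V=\kD W$. In this example, unadorned tensor products are over $C$. The functor $-\otimes W$ is the inverse Auslander--Reiten translation $\tau^{-1}$, and $W$ is a tilting bimodule, preprojective as a right module. Therefore
\begin{equation}\label{eq-kronecker}
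\begin{gathered}
W\otimes V\simeq\kD C\simeq V\otimes W,\qquad\kD C\otimes W=0,\\
\kD C\otimes V\simeq\kD\Hom_C(\kD C,W)=0.
\end{gathered}
\end{equation}
Consider the algebra
\[A=\begin{pmatrix}C&C&W\\0&C&W\\V&0&C\end{pmatrix}\]
with diagonal idempotents $e_1,e_2,e_3$. Here $e_1Ae_2\otimes e_2Ae_3\to e_1Ae_3$ is the action of $C$ on $W$, and all other products of off-diagonal entries are zero.

For a $C$-module $L$, let $L_i$ be the $A$-module obtained from the projection of $A$ onto its $i$-th diagonal entry. Every $A$-module has a finite filtration by such modules. There are exact sequences
\begin{gather*}
0\to e_2A\to e_1A\to C_1\to0,\qquad0\to V_1\to e_3A\to C_3\to0,\\
0\to W_3\to e_2A\to C_2\to0.
\end{gather*}
Since $C$ is hereditary, they show successively that all $L_1$, all $L_3$ and all $L_2$ have finite projective dimension. So $A$ has finite global dimension.

Dualizing the columns of $A$ and using \eqref{eq-kronecker}, we obtain isomorphisms of $C$-$A$-bimodules
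\[e_1\kD A\simeq W\otimes e_3A,\qquad e_2\kD A\simeq\kD C\otimes e_1A,\qquad e_3\kD A\simeq V\otimes e_1A.\]
Hence the three summands $e_i(\kD A)^{\otimes_A3}$ are
\[W\otimes V\otimes W\otimes e_3A,\qquad\kD C\otimes W\otimes V\otimes e_1A,\qquad V\otimes W\otimes V\otimes e_1A.\]
All of them vanish by \eqref{eq-kronecker}.

The entries $e_3Ae_1=V$ and $e_1Ae_3=W$ are ideals of $A$ which are dual to each other as $A$-bimodules. This gives a bimodule morphism $\eta:\kD A\to\kD V\simeq W\to A$. Let $L$ be a non-zero regular $C$-module with projective cover $Q\to L$, and put $M=L\otimes e_1A$. After multiplication by $e_3$, the map $M\otimes_A\kD A\to M$ becomes the identity of $L\otimes W$. If this map factored through a projective module, it would factor through $Q\otimes e_1A\to M$. Then the regular module $\tau^{-1}L$ would be a direct summand of the preprojective module $\tau^{-1}Q$, which is impossible. By Proposition \ref{prop-eta}, $\Sg(A)$ is not a derived category.
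\end{example}

\subsection{Derived discrete algebras}
Let $k$ be algebraically closed. For $1\le r\le n$ and $m\ge0$, let $\Lambda(r,n,m)$ be the gentle algebra of \cite{BGS}. It is given by an oriented cycle of length $n$ with $r$ consecutive zero relations of length two, together with a tail of $m$ further vertices. Every connected derived discrete algebra is derived equivalent to one of these or to a hereditary algebra of Dynkin type \cite{Vo,BGS}. We use the following known facts.
\begin{itemize}
\item[(1)] Gentle algebras are Iwanaga--Gorenstein \cite{GR}.
\item[(2)] A connected gentle algebra with one cycle, on which the numbers of clockwise and counterclockwise relations differ, is derived equivalent to some $\Lambda(r,n,m)$ \cite[Theorem A]{BGS}.
\item[(3)] Over $\Lambda(r,n,m)$ there is an indecomposable perfect complex $X$ with $\tau^{m+r}X\simeq\Sigma^{-r}X$, where $\tau=\nu\Sigma^{-1}$ \cite[Theorem B]{BGS}.
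\item[(4)] The Avella-Alaminos--Geiss invariant is a derived invariant of gentle algebras. For $\Lambda(r,n,m)$ it consists of the pairs $(r+m,m)$ and $(n-r,n)$ \cite{AG}.
\end{itemize}

\begin{theorem}\label{thm-discrete}
The category $\Sg(\Lambda(r,n,m))$ is a derived category if and only if $r\le2m$.
\end{theorem}
\begin{proof}
The complex in (3) satisfies $\nu^{m+r}X\simeq\Sigma^mX$. If $r>2m$, then $m<(m+r)/3$, and Proposition \ref{prop-serre} applies by (1).

Let $r\le2m$. We construct a derived equivalent algebra to which Corollary \ref{cor-algebras}(b) applies. On an oriented cycle of length $n$, choose vertices $v_1,\dots,v_r$ in cyclic order, and declare the path of length two along the cycle through each $v_j$ to be zero. For every odd $j$, attach a tail $v_j\to\bullet\to\cdots\to\bullet$ of positive length, using $m$ new vertices in total. This is possible since $m\ge\lceil r/2\rceil$. Impose no further relations. The resulting algebra $A$ is gentle.

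By (2), $A$ is derived equivalent to some $\Lambda(r',n',m')$. If $r<n$, the $n-r$ vertices on the cycle other than the $v_j$ carry trivial permitted threads. These are joined by forbidden threads along the cycle, of total length $n$. So the algorithm of \cite[Section 3]{AG} produces the pair $(n-r,n)$. If $r=n$, the cycle itself contributes this pair. Since $n-r<n$, fact (4) forces $(n-r,n)=(n'-r',n')$. Comparing the numbers of vertices gives $m'=m$. Hence $\Sg(A)\simeq\Sg(\Lambda(r,n,m))$.

Our convention is that the projective module at a vertex has as a basis the non-zero paths starting there. The simple summands of $\soc A$ correspond to the end points of the non-zero paths that cannot be prolonged. These end points are the ends of the tails and the vertices $v_j$ with $j$ even. The projective module at the end of a tail is simple. For even $j$, the projective module at $v_j$ is uniserial: it follows the cycle to the next chosen vertex, which has odd index, and then runs to the end of the tail attached there. So its socle is a simple projective module. Thus the projective cover of $\soc A$ has projective socle, as required.
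\end{proof}

For example, $\Lambda(1,2,0)$ is the Auslander algebra of $k[x]/(x^2)$ and has global dimension two, but $\Sg(\Lambda(1,2,0))$ is not a derived category. On the other hand, $\Lambda(1,1,1)$ has infinite global dimension, and $\Sg(\Lambda(1,1,1))$ is a derived category. The algebras with $r=2m$ show that the constant $1/3$ in Proposition \ref{prop-serre} is optimal.

\end{document}
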